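\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KSD}{\mathbb{S}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A short proof of the consistency of Stein importance sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

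\begin{document}
\maketitle

\begin{abstract}
Stein importance sampling reweights the output of a sampler so as to minimize a kernelized Stein discrepancy. A theorem of Hodgkinson, Salomone and Roosta states that the minimum tends to zero, at rate $n^{-1/2}$ under a moment condition, for a geometrically ergodic Markov chain whose invariant law need not be the target. We give a short proof, valid on any Polish space and for both exact and estimated kernels. Consistency follows from the nearest-point property of convex sets in Hilbert space, and uses nothing about the chain except recurrence. The rate follows from a first-moment bound. Two further assertions in the printed theorem are false: weights fitted to an estimated kernel need not have small \emph{exact} discrepancy, and the stated hypotheses do not imply weak convergence. We give a counterexample to each, and recover weak convergence under a condition that is necessary and sufficient for the discrepancy to control it.
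\end{abstract}

\section{Introduction}

Suppose that we wish to integrate against a probability measure $\pi$, but have only the output $X_1,\dots,X_n$ of a Markov chain with a different invariant law $\nu$. This is the usual situation for unadjusted samplers. Classical importance sampling would remove the bias, but it needs the density of $\pi$ with respect to $\nu$, which is seldom known.

Stein importance sampling, due to Liu and Lee \cite{LL}, chooses weights without this density. Let $\K=(k_\pi(X_i,X_j))_{i,j=1}^n$ be the Gram matrix of a Stein kernel for $\pi$, and let $\Delta_n$ be the probability simplex in $\mathbb{R}^n$. The method returns
\begin{equation}\label{eq:SIS}
\hat\pi^n=\sum_{i=1}^n \hat v_i\,\delta_{X_i},\qquad \hat{\vv}\in\operatorname*{arg\,min}_{\vv\in\Delta_n}\ \vv^\top\K\vv .
\end{equation}
The objective is the square of the kernelized Stein discrepancy (KSD) \cite{CSG,LLJ,GM}; see \cite{LMO} for a recent account.

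Hodgkinson, Salomone and Roosta \cite[Theorem 1]{HSR} analysed \eqref{eq:SIS} for $V$-uniformly ergodic chains, allowing the kernel to be estimated at random. Part (a) of their theorem gives consistency in KSD with no condition on $\dd\pi/\dd\nu$, and part (b) gives the rate $n^{-1/2}$ under a growth condition on this density. Their proof uses a representation of Dovbysh--Sudakov type \cite{DS}, an augmented chain with a new Lyapunov function, and a variance inequality for $U$-statistics of Markov chains \cite{FMPV}. Part (a) also needs a moving truncation and a Hoeffding decomposition.

Later proofs treat exact kernels. Riabiz et al.\ \cite{Riabiz} bound the mean squared discrepancy of the classical importance weights directly from $V$-uniform ergodicity. Li, Dwivedi and Mackey \cite[Theorem 1]{LDM} obtain the rate under a weaker moment condition than \cite{HSR}, through a central limit theorem in an auxiliary Hilbert space. Both results restrict the size of $\dd\pi/\dd\nu$, so neither contains part (a).

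\subsection{Contribution}

\begin{enumerate}[label=(\Roman*)]
\item In Theorem \ref{thm:main} we prove parts (a) and (b) under the hypotheses of \cite{HSR}, for the minimum of the exact program and for the minimum of the estimated one. None of the machinery listed above is needed.
\end{enumerate}
A single conditional expectation removes the random kernels. For (a) we then construct no weights and estimate no moments. If the minimum stayed away from zero, a separating hyperplane would give a function of $\pi$-mean zero that is eventually positive along the chain, and recurrence forbids this. For (b) we bound one expectation by the Cauchy--Schwarz inequality. The same arguments give consistency for null recurrent chains, and the rate under the moment condition of \cite{LDM} (Corollary \ref{cor:weak}).

Several ideas are borrowed. Comparison with the classical importance weights goes back to \cite{LL}. The use of a first moment in (b) follows \cite{Riabiz}, and the covariance bound there, which we prove in two lines, is Yoshihara's \cite{Yos}. Hayakawa used separation to place a mean in the convex hull of independent samples in finite dimensions \cite{Hay21}, and has studied kernel quadrature through random convex hulls of augmented features \cite{Hay26}. What we add is the reduction in Lemma \ref{lem:L} and the proof of (a).

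The printed theorem makes two more assertions. We do not prove them as printed, because they are false.
\begin{enumerate}[label=(\Roman*),resume]
\item The statement in \cite{HSR} concerns the exact KSD of the weights that minimize the \emph{estimated} objective, whereas its proof takes the weights to minimize the \emph{exact} one. Example \ref{ex:noise} shows that this mixed quantity need not tend to zero. The issue does not arise for exact kernels.
\item The theorem ends by deducing weak convergence from separation and a coercivity assumption. Example \ref{ex:weak} shows that this can fail, even for an exact kernel. We prove weak convergence under a one-sided form of separation. It agrees with the original condition on compact spaces, and by Proposition \ref{prop:conv} it is necessary for the KSD to be convergence determining.
\end{enumerate}

\subsection{Notation}

Throughout, $S$ is a Polish space, and sets and functions are Borel. We write $\mu(f)=\int f\,\dd\mu$, and $\|\mu\|_{\rm TV}=\sup_{|f|\le1}|\mu(f)|$. The law of $X$ is $\mathcal{L}(X)$, and $\XX=(X_1,X_2,\dots)$ is the whole chain. The relation $Z_n=\OP(a_n)$ means that $\limsup_n\Prob(|Z_n|>Ma_n)\to0$ as $M\to\infty$. We set $0\cdot\infty=0$.

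\section{Reproducing Stein Kernels}

Let $k_\pi$ be a jointly measurable positive-semidefinite kernel on $S$ with reproducing kernel Hilbert space $H_\pi$. Thus $h(x)=\langle h,k_\pi(x,\cdot)\rangle$ and $|h(x)|\le\|h\|\sqrt{k_\pi(x,x)}$ for $h\in H_\pi$. We call $k_\pi$ a \emph{Stein kernel} for $\pi$ if
\begin{equation}\label{eq:stein}
h\in L^1(\pi)\quad\text{and}\quad\pi(h)=0\qquad\text{for every }h\in H_\pi .
\end{equation}
In \cite{HSR}, $H_\pi$ is the image of another space under a Stein operator, and \eqref{eq:stein} is the Stein identity. We use nothing else about the construction. The KSD is
\[
\KSD(\mu\Vert\pi)=\sup\{|\mu(h)| : h\in H_\pi,\ \|h\|\le1\},
\]
taken to be infinite unless $H_\pi\subset L^1(\mu)$. For weights $\vv\in\Delta_n$, the reproducing property gives
\[
\KSD\Big(\sum_i v_i\delta_{X_i}\Big\Vert\pi\Big)^2=\Big\|\sum_i v_ik_\pi(X_i,\cdot)\Big\|^2=\vv^\top\K\vv .
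\]

\subsection{Convergence determining properties}

The KSD is \emph{convergence determining} if $\KSD(\mu_n\Vert\pi)\to0$ forces $\mu_n\to\pi$ weakly. This subsection is needed only for the last sentence of Theorem \ref{thm:main}. The following assumption is that of \cite{HSR}; its use to enforce tightness goes back to \cite{GM}.

\begin{assumption}\label{ass:coercive}
The space $S$ is locally compact, $k_\pi$ is continuous, and there is $h_0\in H_\pi$ such that $\{h_0\le M\}$ is compact for every $M$.
\end{assumption}

\begin{definition}
The kernel $k_\pi$ is \emph{separating} if $\KSD(\mu\Vert\pi)>0$ for every probability measure $\mu\ne\pi$. It is \emph{separating from below} if, for every such $\mu$, some $g\in H_\pi$ is bounded below and has $\mu(g)\in(0,\infty]$.
\end{definition}

The two notions agree for bounded kernels, since $g$ may be replaced by $-g$. In particular, they agree under Assumption \ref{ass:coercive} when $S$ is compact. More generally, $k_\pi$ is separating from below whenever the bounded members of $H_\pi$ distinguish $\pi$ from all other laws. Barp et al.\ \cite{Barp} introduced this last condition and verified it for a broad class of Stein kernels on Euclidean space.

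\begin{proposition}[Convergence Determination]\label{prop:conv}
Under Assumption \ref{ass:coercive}, the KSD is convergence determining if and only if $k_\pi$ is separating from below.
\end{proposition}

\begin{proof}
Suppose that $k_\pi$ is separating from below and $\KSD(\mu_n\Vert\pi)\to0$. Every $g\in H_\pi$ is continuous and has $\mu_n(g)\to0$. Since $h_0$ is bounded below and has compact sublevel sets, Markov's inequality shows that $(\mu_n)$ is tight. If $\mu$ is a weak limit point, the portmanteau theorem gives $\mu(g)\le\lim_n\mu_n(g)=0$ for every $g\in H_\pi$ that is bounded below. Hence $\mu=\pi$, and $\mu_n\to\pi$ by Prohorov's theorem.

Conversely, suppose that the KSD is convergence determining. Given $\mu\ne\pi$, choose a bounded continuous $f$ with $\mu(f)\ne\pi(f)$. The point $(\mu(f),0)\in\mathbb{R}\oplus H_\pi$ lies outside the closed convex hull of $\{(f(x),k_\pi(x,\cdot)):x\in S\}$. Otherwise there would be finitely supported laws $\mu_n$ with $\KSD(\mu_n\Vert\pi)\to0$ and $\mu_n(f)\to\mu(f)\neq\pi(f)$. Strict separation gives $c\in\mathbb{R}$, $g\in H_\pi$ and $\delta>0$ with $cf+g\ge c\mu(f)+\delta$ on $S$. Then $g$ is bounded below and $\mu(g)\ge\delta$.
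\end{proof}

\section{Stein Importance Sampling}

\subsection{Stein kernel estimators}

When $k_\pi$ is costly to evaluate, \cite{HSR} proposes to estimate each entry of $\K$, for instance by subsampling data.

\begin{definition}
An \emph{unbiased Gram--de Finetti array} for $k_\pi$ is a jointly exchangeable array $(k_\pi^{ij})_{i,j\ge1}$ of random functions on $S\times S$, jointly measurable in the outcome and the two arguments, such that
\begin{enumerate}[label=(\roman*),nosep]
\item for all $x_1,\dots,x_n$, the matrix $(k_\pi^{ij}(x_i,x_j))_{i,j=1}^n$ is almost surely symmetric and positive-semidefinite;
\item $\E k_\pi^{ij}(x,y)=k_\pi(x,y)$ whenever $i\ne j$.
\end{enumerate}
\end{definition}

The exact kernel is the case $k_\pi^{ij}=k_\pi$. We use exchangeability only to know that
\[
D(x)\coloneqq\E k_\pi^{ii}(x,x)\in[0,\infty]
\]
does not depend on $i$. Taking expectations in $2k_\pi^{12}(x,x)\le k_\pi^{11}(x,x)+k_\pi^{22}(x,x)$ gives
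\begin{equation}\label{eq:diag}
k_\pi(x,x)\le D(x).
\end{equation}

Let the array be independent of $\XX$, and put $\tilde\K=(k_\pi^{ij}(X_i,X_j))_{i,j=1}^n$. The exact and estimated programs have the values
\[
\KSD(\hat\pi^n\Vert\pi)^2=\min_{\vv\in\Delta_n}\vv^\top\K\vv,\qquad \tilde\KSD_n^2\coloneqq\min_{\vv\in\Delta_n}\vv^\top\tilde\K\vv .
\]
Both are controlled by one quantity that depends only on the chain:
\begin{equation}\label{eq:L}
L_n\coloneqq\inf_{\vv\in\Delta_n}\Big\{\vv^\top\K\vv+\sum_{i=1}^nv_i^2D(X_i)\Big\}.
\end{equation}

\begin{lemma}\label{lem:L}
If $L_n\to0$ in probability, then $\KSD(\hat\pi^n\Vert\pi)$ and $\tilde\KSD_n$ tend to zero almost surely. If $L_n=\OP(n^{-1})$, then both are $\OP(n^{-1/2})$.
\end{lemma}

\begin{proof}
Clearly $\KSD(\hat\pi^n\Vert\pi)^2\le L_n$. Given $\XX$, the mean of $\tilde\K$ equals $\K$ off the diagonal and has diagonal entries $D(X_i)$. A mean of minima is at most the minimum of the means, so $\E[\tilde\KSD_n^2\mid\XX]\le L_n$. Therefore
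\[
\Prob(\tilde\KSD_n^2>t)\le\E\min\{1,L_n/t\},\qquad t>0 .
\]
This gives both claims in probability. Since a new sample may be given weight zero, both minima are nonincreasing in $n$, and convergence in probability implies almost sure convergence.
\end{proof}

\subsection{The Stein correction}

Let the chain have transition kernel $P$, invariant probability measure $\nu$, and any initial law. For $V:S\to[1,\infty)$ with $\nu(V)<\infty$, it is \emph{$V$-uniformly ergodic} \cite[Chapter 16]{MT} if
\[
\rho_m\coloneqq\sup_{x\in S}\,\sup_{|\phi|\le V}\frac{|P^m\phi(x)-\nu(\phi)|}{V(x)}\longrightarrow0 .
\]
We need three standard consequences.
\begin{enumerate}[label=(E\arabic*),nosep]
\item\label{E1} For large $m$, $\rho_m$ decays geometrically, because $\rho_{m+n}\le\rho_m\rho_n$.
\item\label{E2} $\|\mathcal{L}(X_n)-\nu\|_{\rm TV}\to0$, by bounded convergence.
\item\label{E3} Any set $B$ with $\nu(B)>0$ is almost surely visited infinitely often. Indeed, the probability of this event given $X_1,\dots,X_n$ is at least $\lim_mP^m(X_n,B)=\nu(B)$, and it converges to the indicator of the event by L\'evy's zero--one law.
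\end{enumerate}

\begin{theorem}[Consistency of the Stein Correction]\label{thm:main}
Let $\XX$ be $V$-uniformly ergodic with invariant law $\nu$. Let $\pi$ have density $w$ with respect to $\nu$, let $k_\pi$ be a Stein kernel for $\pi$, and let $(k_\pi^{ij})$ be an unbiased Gram--de Finetti array for $k_\pi$, independent of $\XX$.
\begin{enumerate}[label=(\alph*)]
\item If, for some $0<r<1$,
\begin{equation}\label{eq:a}
\E\sup_{x\in S}\frac{k_\pi^{ii}(x,x)^2}{V(x)^r}<\infty,
\end{equation}
then $\KSD(\hat\pi^n\Vert\pi)\to0$ and $\tilde\KSD_n\to0$ almost surely.
\item If, for some $0<r<1$,
\begin{equation}\label{eq:b}
\E\sup_{x\in S}\frac{w(x)^4\,k_\pi^{ii}(x,x)^2}{V(x)^r}<\infty,
\end{equation}
then $\KSD(\hat\pi^n\Vert\pi)$ and $\tilde\KSD_n$ are $\OP(n^{-1/2})$.
\end{enumerate}
In both cases, if Assumption \ref{ass:coercive} holds and $k_\pi$ is separating from below, then almost surely $\hat\pi^n\to\pi$ weakly.
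\end{theorem}

\begin{proof}
By Lemma \ref{lem:L}, it suffices to show that $L_n\to0$ in case (a) and $L_n=\OP(n^{-1})$ in case (b). In both cases $\KSD(\hat\pi^n\Vert\pi)\to0$ almost surely, so the last claim follows by applying Proposition \ref{prop:conv} to each path.

\smallskip
\emph{Case (a).} By \eqref{eq:a}, $D$ is finite. Let $\mathcal{G}$ be the countable set of finite rational linear combinations of the functions $k_\pi(X_i,\cdot)$. Each set $\{g<\epsilon,\ D\le M\}$, with $g\in\mathcal{G}$ and $\epsilon,M$ rational, is determined by finitely many steps of the chain. By \ref{E3} and the Markov property, almost surely every such set of positive $\pi$-measure is visited infinitely often. Fix a path with this property.

Let $(e_i)$ be the standard basis of $\ell^2$, and put
\[
\psi_i=\big(k_\pi(X_i,\cdot),\ \sqrt{D(X_i)}\,e_i\big)\in H_\pi\oplus\ell^2 .
\]
The expression in braces in \eqref{eq:L} is $\|\sum_iv_i\psi_i\|^2$. Hence $L_n\downarrow\|z\|^2$, where $z=(h,a)$ is the point of least norm in the closed convex hull of $\psi_1,\psi_2,\dots$. Minimality gives $\langle z,\psi_i-z\rangle\ge0$, that is,
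\begin{equation}\label{eq:nearest}
\|z\|^2\le h(X_i)+a_i\sqrt{D(X_i)}\qquad\text{for every }i .
\end{equation}
Since $\pi(h)=0$, there is an integer $M$ with $\pi(h\le0,\ D\le M)>0$. Fix a rational $\epsilon>0$. As $h$ lies in the closure of $\mathcal{G}$, by \eqref{eq:diag} some $g\in\mathcal{G}$ has $|g-h|<\epsilon$ on $\{D\le M\}$. The set $\{g<\epsilon,\ D\le M\}$ then has positive $\pi$-measure, so it contains $X_i$ for infinitely many $i$. For these $i$, \eqref{eq:nearest} gives $\|z\|^2\le2\epsilon+|a_i|\sqrt M$. Since $a_i\to0$ and $\epsilon$ is arbitrary, $z=0$.

\smallskip
\emph{Case (b).} Discarding the first $\lfloor n/2\rfloor$ samples can only increase $L_n$. By \ref{E2}, the joint law of the remaining samples is within $o(1)$ in total variation of their law under stationarity. We may therefore assume that the chain is stationary.

Put $F=w^2D$ and $u(x,y)=w(x)w(y)k_\pi(x,y)$. By \eqref{eq:b} and Jensen's inequality, $F^2/V$ is bounded, so $\nu(F^2)<\infty$. By \eqref{eq:diag} and \eqref{eq:stein},
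\[
u(x,y)^2\le F(x)F(y)\le\tfrac12[F(x)^2+F(y)^2],\qquad\int u(x,y)\,\nu(\dd y)=0 .
\]
Let $\Lambda_m=\mathcal{L}(X_1,X_{1+m})-\nu\otimes\nu$ and $\beta_m=\|\Lambda_m\|_{\rm TV}\le\min\{2,\nu(V)\rho_m\}$. Both marginals of $|\Lambda_m|$ are at most $2\nu$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cov}
|\E u(X_i,X_{i+m})|=\Big|\int u\,\dd\Lambda_m\Big|\le\sqrt{2\nu(F^2)\beta_m}.
\end{equation}
This is summable in $m$ by \ref{E1}. Hence the nonnegative variable
\[
T_n=\sum_{i,j=1}^nu(X_i,X_j)+\sum_{i=1}^nF(X_i)
\]
has mean $\mathcal{O}(n)$, and $T_n=\OP(n)$. By the ergodic theorem, $W_n=\sum_{i\le n}w(X_i)$ satisfies $W_n/n\to1$ almost surely. Once $W_n>0$, taking $v_i=w(X_i)/W_n$ in \eqref{eq:L} yields $L_n\le T_n/W_n^2=\OP(n^{-1})$.
\end{proof}

The proof uses much less than $V$-uniform ergodicity. Below, $\beta_m$ is defined from the stationary chain as above.

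\begin{corollary}\label{cor:weak}
Let $\XX$ be any Markov chain on $S$, and let $k_\pi$ and $(k_\pi^{ij})$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $D$ is finite and that, from every starting point, each set of positive $\pi$-measure is almost surely visited infinitely often. Then the conclusion of Theorem \ref{thm:main}(a) holds.
\item Suppose that $\mathcal{L}(X_n)$ converges in total variation to an invariant law $\nu$, with respect to which $\pi$ has density $w$. If $w^2D\in L^q(\nu)$ and $\sum_m\beta_m^{1-1/q}<\infty$ for some $q>1$, then the conclusion of Theorem \ref{thm:main}(b) holds. For independent samples from $\nu$, it suffices that $w^2D\in L^1(\nu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of (a) is unchanged. For (b), H\"older's inequality replaces the right side of \eqref{eq:cov} by $(2\nu(F^q))^{1/q}\beta_m^{1-1/q}$, and the stationary chain is ergodic because $\beta_m\to0$. For independent samples, the left side of \eqref{eq:cov} is zero.
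\end{proof}

For an exact kernel, $D(x)=k_\pi(x,x)$ is always finite. Part (a) then applies, for example, to simple symmetric random walk on $\mathbb{Z}$ with any target, although the walk has no invariant probability measure. The moment condition in (b) becomes that of \cite[Theorem 1]{LDM}.

\section{Counterexamples}

We now show that the two departures from the wording of \cite[Theorem 1]{HSR} are forced. Both kernels below arise from the generator construction of \cite{HSR}. To see this, take the process that jumps at unit rate to an independent draw from $\pi$. It is $\pi$-ergodic, and its generator $\mathcal{A}f=\pi(f)-f$ is bounded on the Banach space of functions of at most linear growth. In both examples this space contains $H_\pi$, on which $\mathcal{A}=-I$. Thus $(\mathcal{A}\otimes\mathcal{A})k_\pi=k_\pi$.

\subsection{Exact discrepancy of the estimated weights}

Let $\tilde\pi^n$ be the weighted empirical measure given by a minimizer of $\vv^\top\tilde\K\vv$. Its weights depend on the noise in $\tilde\K$, so unbiasedness says little about them.

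\begin{example}[Overfitted Weights]\label{ex:noise}
Let $S=\{-1,1\}$, let $\pi=\nu$ be uniform, and let the $X_i$ be independent with law $\nu$. The Stein kernel $k_\pi(x,y)=xy$ gives $\KSD(\mu\Vert\pi)=|\mu(\{1\})-\mu(\{-1\})|$. It is separating and satisfies Assumption \ref{ass:coercive}. With $\xi_i$ uniform on $\{0,2\}$, independent of each other and of $\XX$, set
\[
k_\pi^{ij}(x,y)=\xi_i\xi_j\,xy+\ind\{i=j\}(1-x)(1-y).
\]
This is a bounded unbiased Gram--de Finetti array, so \eqref{eq:a} and \eqref{eq:b} hold with $V=1$. The estimated objective is
\[
\vv^\top\tilde\K\vv=\Big(\sum_iv_i\xi_iX_i\Big)^2+\sum_iv_i^2(1-X_i)^2 .
\]
Almost surely, $(X_i,\xi_i)=(1,0)$ for some $i$. For $n\ge i$ the minimum is zero, so every minimizer gives weight zero to the samples equal to $-1$. Hence $\tilde\pi^n=\delta_1$ and $\KSD(\tilde\pi^n\Vert\pi)=1$ for all large $n$.
\end{example}

Some further control of the estimation error is therefore needed. One bound that always holds is $\KSD(\tilde\pi^n\Vert\pi)^2\le\tilde\KSD_n^2+\max_{i,j}|\tilde\K_{ij}-\K_{ij}|$. The example does not decide whether any particular subsampling scheme is consistent.

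\subsection{Separation and weak convergence}

The proof of weak convergence in \cite{HSR} rests on \cite[Lemma 3.4.3]{EK}, which concerns separating classes of \emph{bounded} functions. On a noncompact space, Assumption \ref{ass:coercive} makes $k_\pi$ unbounded, and a vanishing mass far away can cancel a fixed error. The role of uniform integrability here is discussed in \cite{Barp}. The next example shows that the minimizers \eqref{eq:SIS} can themselves behave in this way.

\begin{example}[Convergence in KSD Only]\label{ex:weak}
Let $S=\{0,1,2,\dots\}$, and let $A$ be the set of odd numbers. The law $\alpha(j)=2^{-(j+1)/2}$ on $A$ has mean $3$. Put $\pi=\frac12(\delta_0+\alpha)$ and $k_\pi(x,y)=\sum_{j\ge0}g_j(x)g_j(y)$, where
\[
g_0(x)=x-\tfrac32,\qquad g_j=\ind_{\{j\}}-\alpha(j)\ind_A\ \ (j\text{ odd}),\qquad g_j=2^{-j}\ind_{\{j\}}\ \ (j\ge2\text{ even}).
\]
Then $k_\pi(x,x)\le(x-\frac32)^2+2$ and $\pi(g_j)=0$ for all $j$, so \eqref{eq:stein} holds. Moreover, $\KSD(\mu\Vert\pi)^2=\sum_j\mu(g_j)^2$. If this sum vanishes, the terms with $j\ge1$ force $\mu=(1-t)\delta_0+t\alpha$ for some $t$, and the term with $j=0$ forces $t=\frac12$. Thus $k_\pi$ is separating. Assumption \ref{ass:coercive} holds with $h_0=g_0$.

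Start the chain at $0$, and move from $x$ to $x+1$ with probability $\frac37$ and to $\max\{x-1,0\}$ otherwise. Its invariant law is $\nu(x)=\frac14(\frac34)^x$, and $w$ is bounded because $\frac34>2^{-1/2}$. The function $V(x)=(\frac43)^{x/2}$ satisfies $PV(x)=\frac{4\sqrt3}{7}V(x)$ for $x\ge1$, and $\frac{4\sqrt3}{7}<1$. An irreducible aperiodic chain with such a geometric drift outside a finite set is $V$-uniformly ergodic \cite[Theorem 16.0.1]{MT}. Conditions \eqref{eq:a} and \eqref{eq:b} hold for the exact kernel.

By time $n$ the chain has visited exactly $\{0,\dots,N_n\}$, where $N_n\to\infty$ almost surely. For $N_n\ge2$, let $b$ be the largest even number not exceeding $N_n$. The law $(1-\frac3{2b})\delta_0+\frac3{2b}\delta_b$ is feasible in \eqref{eq:SIS} and integrates every $g_j$ except $g_b$ to zero, so $\KSD(\hat\pi^n\Vert\pi)\le2^{-b}$. The odd state $b+3$ has not been visited, and therefore
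\[
2^{-(b+4)/2}\,\hat\pi^n(A)=|\hat\pi^n(g_{b+3})|\le\KSD(\hat\pi^n\Vert\pi)\le2^{-b}.
\]
It follows that $\hat\pi^n(\{1\})\le\hat\pi^n(A)\le2^{2-b/2}\to0$ almost surely, whereas $\pi(\{1\})=\frac14$. So $\hat\pi^n$ does not converge to $\pi$, even vaguely.
\end{example}

\end{document}
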